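\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NS}{{\rm NS}}
\newcommand{\SI}{{\rm S}}
\begin{document}

\title{Twist-3 Moments and Target Mass Effects in Polarized Virtual Photon Structure Functions in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The target mass formulas for $g_1^\gamma(x,Q^2,P^2)$ and $g_2^\gamma(x,Q^2,P^2)$ require the twist-3 Nachtmann moments $M_3^n$, for which no complete QCD result has been available. We calculate them in the leading order for all odd $n\ge3$, in both flavor sectors and at finite $N_c$. Quark-photon and quark-gluon operators evolve differently, and this corrects the earlier results for $n=3$ and for large $N_c$: QCD enhances the twist-3 moments instead of suppressing them. The gluon term is an expectation value in a single known state. We give it in closed form, with an error proved to be below $0.4\%$ (nonsinglet) and $1.4\%$ (singlet) for $N_c=N_f=3$, uniformly in $n$ and $Q^2$. At large $n$ the twist-3 and twist-2 moments are of the same order. We also complete the leading-logarithmic $P^2/Q^2$ correction to the first moment of $g_1^\gamma$, which is dominated by twist 4.
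\end{abstract}

\section{Introduction}

A photon of mass squared $-P^2$, probed at $\Lambda^2\ll P^2\ll Q^2$, is a target whose structure can be calculated in perturbative QCD \cite{UW}. Its spin structure is described by two functions, $g_1^\gamma$ and $g_2^\gamma$. The twist-2 part has been studied in the next-to-leading order (NLO) \cite{SU}, and the first moment of $g_1^\gamma$ at order $\alpha\alpha_s^2$ \cite{SUU}.

Baba, Sasaki and Uematsu \cite{BSU03} included the target mass effects (TME) to all orders in $P^2/Q^2$. They expressed $g_1^\gamma$ and $g_2^\gamma$ through the Nachtmann moments $M_2^n$ and $M_3^n$ of the twist-2 and twist-3 operators. The second input was missing, because the number of operators that mix grows with $n$. QCD results had been given only for $n=3$ and for the nonsinglet part at large $N_c$ \cite{BSU02}, and the pure QED expression was used for the full structure functions. The treatment of TME was later extended to the unpolarized photon \cite{KSUU}, but we know of no further QCD calculation of $M_3^n$.

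Much is known about twist-3 operators from the nucleon case. Their one-loop kernels are complete \cite{BFLK,BKM01,BMP}. Ali, Braun and Hiller \cite{ABH} found that at large $N_c$ the nonsinglet operator measured in $g_2$ is multiplicatively renormalized. Braun, Korchemsky and Manashov \cite{BKM00,BKM01} treated the mixing matrix as a self-adjoint Hamiltonian and studied the $1/N_c$ and $N_f$ corrections to its lowest level. A photon target brings in operators with the electromagnetic field strength as well. Such operators are familiar from photon distribution amplitudes \cite{BBK}, and the mixing of gluon operators into them is familiar from dipole operators \cite{GN}.

In this paper we calculate $M_3^n$ in the leading order (LO) of QCD for all odd $n\geq3$. Two observations make this possible. First, the quark-photon operators, which carry the whole logarithm of the box diagram, receive no LO QCD correction. In Ref.~\cite{BSU02} they were given the anomalous dimensions of the quark-gluon operators, and the QCD results of that paper must therefore be changed. Second, these operators feed the quark-gluon sector in exactly the state found in Ref.~\cite{ABH}. The gluon term is then an average over a positive spectral measure, which we can bound from both sides without diagonalizing the mixing matrix. The main results are Eqs.~(\ref{exact}), (\ref{closed}) and (\ref{bounds}).

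Section 2 derives the evolution equations, and section 3 solves them. In section 4 we invert the moments and discuss the TME at large $x$. Section 5 contains numerical values and the first moment sum rule. We conclude in section 6. One expectation value is worked out in the Appendix.

\section{Twist-3 Operators and Their Mixing}

We take massless quarks, write $\bar u=1-u$, and put
\begin{gather}
\kappa=\frac{P^2}{Q^2},\qquad L=\ln\frac{Q^2}{P^2},\qquad \tau=\ln\frac{Q^2}{\Lambda^2},\qquad r=\frac{\alpha_s(Q^2)}{\alpha_s(P^2)}=1-\frac L\tau,\nonumber\\
A=\frac{N_c\alpha}{\pi}N_f\langle e^4\rangle,\qquad \omega_\SI=\frac{\langle e^2\rangle^2}{\langle e^4\rangle},\qquad \omega_\NS=1-\omega_\SI .
\end{gather}
Here $\langle e^k\rangle=\sum_qe_q^k/N_f$. The coupling is $a_s=\alpha_s/4\pi=1/(\beta_0\ln(\mu^2/\Lambda^2))$, with $\beta_0=11N_c/3-2N_f/3$. By LO we mean the sum of all terms $\alpha\,\alpha_s^kL^{k+1}$. With $R=\sqrt{1-4\kappa x^2}$, $\xi=2x/(1+R)$ and $x_{\max}=1/(1+\kappa)$, the twist-3 Nachtmann moments are \cite{BSU03}
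\begin{equation}
M_3^n=\int_0^{x_{\max}}\frac{dx}{x^2}\,\xi^{n+1}\left[\frac x\xi\,g_1^\gamma+\Big(\frac n{n-1}\frac{x^2}{\xi^2}+\frac n{n+1}\kappa x^2\Big)g_2^\gamma\right].
\end{equation}
Throughout, $n\ge3$ is odd and $N=n-3$.

\subsection{Quark-gluon operators}

We first collect the published results that we need. The twist-3 operators are generated by the C-even part of the light-ray operator
\begin{equation}
O_G=g\,\bar\psi(z_1)\big[G_{\mu+}(z_2)+i\gamma_5\widetilde G_{\mu+}(z_2)\big]\gamma_+T\psi(z_3),
\end{equation}
in the conventions of Ref.~\cite{BMP}. The flavor matrix $T$ is the nonsinglet (NS) or singlet (S) part of $\hat Q^2$, where $\hat Q$ is the charge matrix. The spin-$n$ term of a forward matrix element is a translation-invariant homogeneous polynomial $\Phi(z_1,z_2,z_3)$ of degree $N$. We call the space of these polynomials $\VV_N$. At tree level, $M_3^n$ is an $n$-independent constant times $(n-2)\,\CC[\Phi]$, where (see Eq.~(3.3) of Ref.~\cite{BKM01})
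\begin{equation}
\CC[\Phi]=\int_0^1dv\,\bar v\,\Phi(0,v,1).
\end{equation}

The nonsinglet evolution is $d\Phi/d\ln\mu^2=-a_s\HH^\NS\Phi$, with \cite{BKM00,BMP}
\begin{gather}
\HH^\NS=N_ch_0-\frac{h_1}{N_c}=C_A(h_0-h_1)+2C_Fh_1,\qquad h_1=h_{13}+K,\label{HNS}\\
h_0=\widehat{\mathcal H}_{12}+\widehat{\mathcal H}_{23}-2\mathcal H^+_{12}-\tfrac32,\qquad
h_{13}=\widehat{\mathcal H}_{13}-\mathcal H^+_{13}-\tfrac32,\qquad K=2\mathcal H^-_{12}-E .\nonumber
\end{gather}
For conformal spins $(j_1,j_2,j_3)=(1,\frac32,1)$ and $z_{ab}^s=\bar sz_a+sz_b$, the kernels are
\begin{align}
\widehat{\mathcal H}_{ab}\Phi&=\int_0^1\frac{ds}s\Big[2\Phi(z_a,z_b)-\bar s^{\,2j_a-1}\Phi(z_{ab}^s,z_b)-\bar s^{\,2j_b-1}\Phi(z_a,z_{ba}^s)\Big],\nonumber\\
\mathcal H^\pm_{ab}\Phi&=\int_{s+t\lessgtr1}ds\,dt\;\bar s^{\,2j_a-2}\,\bar t^{\,2j_b-2}\,\Phi(z_{ab}^s,z_{ba}^t),\qquad 0<s,t<1,\nonumber\\
E\Phi&=\int_0^1ds\,\bar s\,\Phi(z_1,z_{32}^s,z_2).
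\end{align}
They are self-adjoint in the $SL(2)$-invariant scalar product. In this product the monomials are orthogonal, and $z_a^k$ has squared norm $k!/(2j_a)_k$.

A kernel acting on the pair $(ab)$ is diagonal in the pair's conformal spin $j_a+j_b+m$, where $m=0,\dots,N$. The eigenvector of level $m$ contains the factor $z_{ab}^m$, with $z_{ab}=z_a-z_b$. Writing $S_k=\sum_{l\le k}1/l$, the eigenvalues are
\begin{gather}
h_{13}:\ 2S_{m+1}-\frac1{(m+1)(m+2)}-\frac32,\nonumber\\
\mathcal H^-_{12}:\ \frac{(-1)^m}{(m+1)(m+2)(m+3)},\qquad E:\ \frac{(-1)^m}{m+2}.\label{eigen}
\end{gather}
The result of Ref.~\cite{ABH} is
\begin{equation}
\CC[h_0\Phi]=\eps_n\,\CC[\Phi],\qquad \eps_n=2S_n-\frac1n-\frac12 .\label{ABH}
\end{equation}
This is the lowest eigenvalue of $h_0$ \cite{BKM00}. Indeed, in the basis $z_{21}^kz_{32}^{N-k}$ the off-diagonal entries of $h_0$ are nonpositive and the components of $\CC$ are positive, so the Perron--Frobenius theorem applies.

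In the singlet sector there are also three-gluon operators. They correspond to polynomials of degree $N-1$, with $j_a=\frac32$, that are odd under the interchange $P_{23}$ of $z_2$ and $z_3$. The Hamiltonian is self-adjoint and has the block form \cite{BKM01,BMP}
\begin{equation}
\HH^\SI=\begin{pmatrix}\HH^\NS+\frac23N_f\Pi&V\\V^\dagger&\HH_g\end{pmatrix},\label{HS}
\end{equation}
where $\Pi$ projects on the level $m=0$ of the pair $(13)$. In terms of the levels $m_{ab}$ of the gluon pairs, the remaining kernels read
\begin{gather}
\beta_0+\HH_g=N_c\big[2S_{m_{23}+2}+v(m_{12})+v(m_{13})\big],\nonumber\\
V^\dagger V=N_cN_f(1-P_{23})\,t(m_{13}),\nonumber\\
v(m)=S_m+S_{m+4}+\frac{6(-1)^mm!}{(m+4)!},\nonumber\\
t(m)=\frac1{(m+1)(m+4)}\Big[1-\frac{2(-1)^m}{(m+2)(m+3)}\Big]^2.\label{gluon}
\end{gather}
For $n=5$ they give $\HH_g=\frac{307}{60}N_c+\frac23N_f$ and $V^\dagger V=\frac{169}{720}N_cN_f$, as does the explicit matrix in Eq.~(3.8) of Ref.~\cite{BKM01}.

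\subsection{Quark-photon operators}

The covariant derivative contains the photon field. The operator product expansion therefore contains $O_G+O_F$, where $O_F$ is obtained from $O_G$ by $gG\to e\hat QF$ \cite{BSU02}. The two terms have to be renormalized separately.

Consider the one-loop Green function of $O_G+O_F$ with two external quarks and an external photon. Each diagram of order $\alpha_s$ has a single gluon line and the color factor $C_F$. These diagrams are in one-to-one correspondence with those that renormalize the same operator in an abelian theory. Their sum is thus the $C_F$ part of Eq.~(\ref{HNS}), namely $2C_Fh_1$.

In the diagrams with $O_F$ inserted, the field strength is attached to the external photon. They only renormalize the quark bilinear, and give the twist-2 kernel $2C_Fh_{13}$. The remainder, $2C_FK$, is the mixing of $O_G$ into $O_F$.

No other mixing with $O_F$ occurs at order $\alpha_s$ in the singlet sector. A quark loop with one gluon and one photon vanishes by its color trace. Operators with one photon and two gluons are C-odd. A three-gluon operator needs at least two loops to produce $O_F$.

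Next we take the photon matrix element of $O_F$. To lowest order in $\alpha$, one photon is absorbed by $F(z_2)$ and the other, with polarization $\epsilon$, couples to the bilinear. The axial bilinear does not contribute, since no pseudoscalar can be made from $p$, $\epsilon$ and the light-like direction. For the vector bilinear, the quark loop at fixed momentum fraction $u$ is proportional to
\begin{equation}
(p^2\epsilon_+-p_+\,p\cdot\epsilon)\;u\bar u\int^{\mu^2}\frac{dk_\perp^2}{k_\perp^2+u\bar uP^2}.
\end{equation}
Its logarithm is the known mixing with $\partial^\mu F_{\mu+}$ \cite{BB}. The flavor trace is ${\rm tr}(T\hat Q^2)=N_f\langle e^4\rangle\omega_i$, with $i=\NS,\SI$. Hence $O_F$ has an inhomogeneous term in its evolution, proportional to
\begin{equation}
\phi(z_1,z_2,z_3)=\int_0^1du\,6u\bar u\,(z_2-uz_1-\bar uz_3)^N .
\end{equation}
The corresponding term for $O_G$ carries an extra $\alpha_s$ and lies beyond LO.

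Let $\Psi_F$ and $\Psi_G^i$ be the matrix elements, with the common constant removed. In the singlet case $\Psi_G^\SI$ also has a three-gluon component, on which $\CC$ vanishes. We have obtained
\begin{equation}
\frac{d\Psi_F}{d\ln\mu^2}=\phi-2C_Fa_sh_{13}\Psi_F,\qquad
\frac{d\Psi_G^i}{d\ln\mu^2}=-a_s\big[\HH^i\Psi_G^i+2C_FK\Psi_F\big].\label{RG}
\end{equation}
The matrix elements at $\mu^2=P^2$ contain no large logarithm, and neither does the coefficient of the two-photon operator at $\mu^2=Q^2$. In LO we therefore start from $\Psi_F=\Psi_G^i=0$ at $\mu^2=P^2$ and evaluate
\begin{equation}
M_3^n=-A\,\frac{n-2}6\sum_i\omega_i\,\CC\big[\Psi_F+\Psi_G^i\big]_{\mu^2=Q^2}.\label{norm}
\end{equation}
The constant is fixed by the box diagram. Since $\phi(0,v,1)$ is symmetric under $v\to\bar v$,
\begin{equation}
\CC[\phi]=\frac12\int_0^1dv\,\phi(0,v,1)=\frac6{(n-2)n(n+1)}.\label{Cphi}
\end{equation}
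For $\alpha_s=0$ this gives $M_3^n=-AL/[n(n+1)]$. The agreement with the box logarithm \cite{BSU02} for every $n$ is a check on $\phi$.

\section{Nachtmann Moments in QCD}

\subsection{Solution of the evolution equations}

The polynomial $\phi$ is the level $m=0$ of the pair $(13)$. By Eq.~(\ref{eigen}), $h_{13}\phi=0$, and so
\begin{equation}
\Psi_F=\phi\,\ln(\mu^2/P^2)
\end{equation}
to all orders in LO. It remains to find the source $K\phi$ of the gluon operators.

We rescale the scalar product so that $\langle\phi,\phi\rangle=1$. The higher levels of the pair $(13)$ are orthogonal to $\phi$ and vanish at $z_1=z_3$, while $\phi(0,1,0)=1$. Therefore
\begin{equation}
\langle\phi,\Phi\rangle=\Phi(0,1,0)\qquad\text{for all }\Phi\in\VV_N .
\end{equation}
Using self-adjointness, and then homogeneity and the fact that $N$ is even, we find
\begin{align}
\langle E\phi,\Phi\rangle&=(E\Phi)(0,1,0)=\int_0^1ds\,\bar s\,\Phi(0,s,1)=\CC[\Phi],\nonumber\\
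\langle\mathcal H^-_{12}\phi,\Phi\rangle&=\int_0^1ds\int_0^sdb\;b\,\Phi(s,b,0)=\frac1n\,\CC[\Phi].
\end{align}
Thus $\chi\equiv E\phi$ is the vector that represents the coefficient function, and
\begin{equation}
\CC[\Phi]=\langle\chi,\Phi\rangle,\qquad h_0\chi=\eps_n\chi,\qquad K\phi=-\frac{n-2}n\,\chi .\label{key}
\end{equation}
The photon creates the same quark-gluon state that the probe measures. Explicitly,
\begin{align}
\chi&=\int_0^1du\,6u\bar u\int_0^1dw\,w\,(uz_{21}+wz_{32})^N=\sum_{k=0}^N\binom Nk\chi_k\,z_{21}^kz_{32}^{N-k},\nonumber\\
\chi_k&=\frac6{(k+2)(k+3)(n-1-k)}.\label{chi}
\end{align}
Its norm follows by partial fractions:
\begin{align}
\langle\chi,\chi\rangle&=\sum_{k=0}^N\frac{(n-2-k)\chi_k}{(n-1)(n-2)}\nonumber\\
&=\frac6{(n-1)(n-2)}\Big[\frac{n-2}{2n}-\frac{2S_{n-1}-2}{n+1}+\frac{S_n+S_{n-1}-\frac52}{n+2}\Big]\nonumber\\
&=\frac{3(n^2-2\eps_n)}{(n^2-1)(n^2-4)}.\label{chinorm}
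\end{align}

We now integrate the second equation in (\ref{RG}), with $t=\ln(\mu^2/\Lambda^2)/\tau$ as the variable. This gives
\begin{gather}
\Psi_G^i(Q^2)=-\frac{2C_F}{\beta_0}\,\tau\,f(\HH^i/\beta_0)\,K\phi,\label{PsiG}\\
f(d)=\int_r^1dt\,(t-r)\,t^{d-1}=\frac1{1+d}\Big[1-r-r\,\frac{1-r^d}d\Big].\label{f}
\end{gather}
Let $\langle X\rangle=\langle\chi,X\chi\rangle/\langle\chi,\chi\rangle$ denote the expectation value in the state $\chi$. Inserting Eqs.~(\ref{Cphi}), (\ref{key}) and (\ref{chinorm}) into Eq.~(\ref{norm}), we obtain the exact LO result
\begin{equation}
\boxed{\;M_3^n=-\frac A{n(n+1)}\Big[L+\frac{2C_F}{\beta_0}\,\rho_n\,\tau\sum_{i=\NS,\SI}\omega_i\big\langle f(\HH^i/\beta_0)\big\rangle\Big],\;}\label{exact}
\end{equation}
where
\begin{equation}
\rho_n=\frac{n-2}n\,\frac{\langle\chi,\chi\rangle}{\CC[\phi]}=\frac{(n-2)(n^2-2\eps_n)}{2(n-1)(n+2)} .
\end{equation}
Both $\rho_n$ and $f$ are positive. Hence QCD increases $|M_3^n|$ over the box logarithm for every $n$, $N_c$ and $N_f$.

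In Ref.~\cite{BSU02} the sum $O_G+O_F$ was evolved with $\HH^i$. This amounts to replacing $2C_FK\phi$ in Eq.~(\ref{PsiG}) by $\HH^i\phi$. For an eigenvalue $\beta_0d$ it turns $L$ into $\tau(1-r^{1+d})/(1+d)$, which is smaller than $L$. The replacement is valid in the nonsinglet sector of an abelian theory, but not in QCD. The case $n=3$ shows this directly: there $O_F$ is the product of $\widetilde F$ and a conserved current, and it cannot have the anomalous dimension $3C_A-C_F/3$ of $O_G$.

\subsection{The closed formula}

Since $\HH^i$ is self-adjoint, $\langle f(\HH^i/\beta_0)\rangle$ is an average over a probability distribution of anomalous dimensions. Its mean is $\bar\gamma^i_n=\langle\HH^i\rangle$. This is the first-order shift of the lowest level considered in Refs.~\cite{BKM00,BKM01}. We derive the form we need in the Appendix:
\begin{gather}
\bar\gamma_n^\NS=2C_F\eps_n+\frac{\eta_n}{N_c},\qquad \bar\gamma_n^\SI=\bar\gamma_n^\NS+N_f\delta_n,\label{gbar}\\
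\eta_n=-\frac{4n^2\big(S_{-2}(n)+\frac12\big)+\frac{4n}{n+1}}{n^2-2\eps_n},\qquad \delta_n=\frac4{n^2(n+1)\rho_n},\nonumber
\end{gather}
with $S_{-2}(n)=\sum_{l\le n}(-1)^l/l^2$. Defining $\theta_n^i$ by $\langle f(\HH^i/\beta_0)\rangle=(1+\theta^i_n)f(\bar\gamma^i_n/\beta_0)$, we have
\begin{equation}
\boxed{\;M_3^n=-\frac A{n(n+1)}\Big[L+\frac{2C_F}{\beta_0}\,\rho_n\,\tau\sum_i\omega_i\,(1+\theta_n^i)\,f(\bar\gamma_n^i/\beta_0)\Big].\;}\label{closed}
\end{equation}
We will show that the $\theta^i_n$ are very small. They do not enter the first three terms of the expansion in $a_s=a_s(Q^2)$, which are therefore exact in LO:
\begin{equation}
M_3^n=-\frac{AL}{n(n+1)}\Big[1+C_F\rho_na_sL+\frac{C_F\rho_n}3\Big(\beta_0-\sum_i\omega_i\bar\gamma^i_n\Big)(a_sL)^2+\dots\Big].\label{series}
\end{equation}

\subsection{Bounds on the remainder}

We assume $\beta'\equiv\beta_0-N_f/30\ge C_F/2$, which holds for $N_c=3$ and $N_f\le6$. By Eq.~(\ref{f}), $f$ is convex, so Jensen's inequality gives $\theta_n^i\ge0$.

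For an upper bound, note that
\[
\Omega(d)=(1+d)f(d)=1-r-r\int_0^{\ln(1/r)}dy\,e^{-dy}
\]
is increasing and concave. Suppose that $\beta_0+\HH>0$, as will be verified below. Put $d=\HH/\beta_0$ and $\bar d=\langle d\rangle$. Bounding $\Omega$ by its tangent at $\bar d$ gives
\[
\langle f(d)\rangle\le\Omega(\bar d)\Big\langle\frac1{1+d}\Big\rangle+\Omega'(\bar d)\Big\langle1-\frac{1+\bar d}{1+d}\Big\rangle .
\]
The last average is nonpositive, again by Jensen's inequality. Therefore
\begin{equation}
1+\theta_n^i\le(\beta_0+\bar\gamma^i_n)\,\big\langle(\beta_0+\HH^i)^{-1}\big\rangle .\label{resolvent}
\end{equation}

Consider first the nonsinglet case. Equation (\ref{eigen}) gives $0\le h_{13}\le\eps_n-1$ and $-\frac7{12}\le K\le\frac23$, so that $-\frac7{12}\le h_1\le\eps_n-\frac13$. Together with $h_0\ge\eps_n$, this implies
\begin{equation}
\HH^\NS\ge2C_F\eps_n .\label{lower}
\end{equation}
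Because $\chi$ is an eigenvector of $h_0$, the variance $\sigma^2$ of $\HH^\NS$ in this state is that of $h_1/N_c$. A variance is at most a quarter of the squared range, so $\sigma^2\le(\eps_n+\frac14)^2/(4N_c^2)$. For any $b\ge C_F/2$ we then have
\begin{align}
(b+\bar\gamma_n^\NS)\big\langle(b+\HH^\NS)^{-1}\big\rangle&=1+\Big\langle\frac{(\HH^\NS-\bar\gamma_n^\NS)^2}{(b+\bar\gamma_n^\NS)(b+\HH^\NS)}\Big\rangle\nonumber\\
&\le1+\frac{\sigma^2}{(b+2C_F\eps_n)^2}\le1+\frac1{4(N_c^2-1)^2}.\label{NSb}
\end{align}

In the singlet case we use Eq.~(\ref{gluon}). Here $m_{23}$ is odd, $v(m)\ge v(0)=\frac73$, and $t(m)\le t(1)=\frac{49}{360}$. Hence
\[
\beta_0+\HH_g\ge\tfrac{25}3N_c,\qquad \|V\|^2\le\tfrac{49}{180}N_cN_f,\qquad V(\beta_0+\HH_g)^{-1}V^\dagger\le\tfrac1{30}N_f .
\]
Since $\Pi\ge0$, the Schur complement of the gluon block of $\beta_0+\HH^\SI$ is at least $\beta'+\HH^\NS$, which is positive. It follows that $\beta_0+\HH^\SI>0$. As $\chi$ has no three-gluon component, it also follows that
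\begin{equation}
\big\langle(\beta_0+\HH^\SI)^{-1}\big\rangle\le\big\langle(\beta'+\HH^\NS)^{-1}\big\rangle .\label{schur}
\end{equation}

Combining Eqs.~(\ref{resolvent})--(\ref{schur}), we arrive at
\begin{align}
0&\le\theta_n^\NS\le\frac1{4(N_c^2-1)^2},\nonumber\\
0&\le\theta_n^\SI\le\Big[1+\frac{N_f(\delta_n+\frac1{30})}{\beta'+2C_F\eps_n}\Big]\Big[1+\frac1{4(N_c^2-1)^2}\Big]-1 .\label{bounds}
\end{align}
For $n=3$ there is a single operator in each sector, and $\theta_3^i=0$. For $n\ge5$ we have $\eps_n\ge58/15$ and $\delta_n\le\delta_5<0.029$. With $N_c=N_f=3$ this gives
\begin{equation}
0\le\theta_n^\NS\le\frac1{256},\qquad 0\le\theta_n^\SI<0.014,
\end{equation}
for all odd $n\ge3$ and all $Q^2>P^2>\Lambda^2$. These are relative errors of the gluon term alone, so the relative error of $M_3^n$ is smaller.

\subsection{Large moments}

As $n\to\infty$ we have $\eta_n\to\pi^2/3-2$, in agreement with Ref.~\cite{BKM00}, and $\delta_n\to0$. Equations (\ref{resolvent}), (\ref{lower}) and (\ref{schur}) give $1+\theta_n^i\le(\beta_0+\bar\gamma_n^i)/(\beta'+2C_F\eps_n)$, so $\theta_n^i\to0$. Using $\rho_n\simeq n/2$, $\bar\gamma^i_n\simeq4C_F\ln n$ and $f(d)\simeq(1-r)/d$, we find at finite $N_c$ and $N_f$
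\begin{equation}
M_3^n\simeq-\frac{AL}{4n\ln n}.\label{largen}
\end{equation}
The QED moments fall as $1/n^2$. The LO twist-2 moments \cite{SU} behave as $M_2^n\simeq A\beta_0\tau/(4C_Fn\ln n)$. In QCD the two twists are thus of the same order:
\begin{equation}
\lim_{n\to\infty}\frac{M_3^n}{M_2^n}=-\frac{C_F}{\beta_0}\Big[1-\frac{\alpha_s(Q^2)}{\alpha_s(P^2)}\Big]\equiv-\lambda .\label{ratio}
\end{equation}

\section{Inverting the Moments}

Following Ref.~\cite{BSU03}, let $H_{a,d}(\xi)$ be the inverse Mellin transforms of $M^n_{2,3}/n^2$, and let $\xi F_{a,d}(\xi)$ be those of $M^n_{2,3}$. The target mass formulas of that paper can be written in the compact form used for the nucleon \cite{BT}:
\begin{align}
g_1^\gamma&=\Big(x\frac d{dx}\Big)^2\Big[\frac{xH_a(\xi)}{\xi R}\Big]-4\kappa x^2\frac{d^2}{dx^2}\Big[\frac{x^2H_d(\xi)}R\Big],\nonumber\\
g_2^\gamma&=x\frac{d^2}{dx^2}\Big[\frac{xH_d(\xi)}R-\frac{x^2H_a(\xi)}{\xi R}\Big].\label{TME}
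\end{align}
We can now supply the twist-3 input. The first two terms of Eq.~(\ref{series}) are the moments of
\begin{gather}
\xi F_d(\xi)=-AL\Big[1-\xi+\frac{C_F}6\,a_sL\,h(\xi)+\dots\Big],\\
h(\xi)=8\xi-5-2(3-9\xi+4\xi^2)\ln\xi-\frac{2(1-\xi)^2(1-4\xi)}\xi\ln(1-\xi).\nonumber
\end{gather}
The box term vanishes at $\xi=1$, whereas $h(1)=3$.

To all orders we need a function of complex $n$. The mean $\bar\gamma_n^i$ has a pole at $n=2$, where the norm (\ref{chinorm}) enters through the zero of $n^2-2\eps_n$; such poles were noticed in Ref.~\cite{BKM00}. We avoid it by expanding to first order about $d_n=2C_F\eps_n/\beta_0$:
\begin{multline}
H_d(\xi)\simeq-\frac A{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{dn\;\xi^{-n}}{n^3(n+1)}\bigg\{L+\frac{2C_F}{\beta_0}\,\tau\rho_n\Big[f(d_n)\\
+\frac{\eta_n/N_c+\omega_\SI N_f\delta_n}{\beta_0}\,f'(d_n)\Big]\bigg\}.\label{Hd}
\end{multline}
Here $S_{-2}(n)$ is continued from odd $n$ as $-\pi^2/12+\sum_{k\ge1}(-1)^k/(n+k)^2$. The functions $\rho_n$, $\rho_n\eta_n$ and $\rho_n\delta_n$ are regular for ${\rm Re}\,n>0$, their apparent poles at $n=1$ being cancelled. Since $f$ is entire, any $c>0$ may be used. In particular, the derivation of the Burkhardt--Cottingham sum rule in Ref.~\cite{BSU03} applies to this expression.

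Within LO, Eq.~(\ref{Hd}) is exact through order $\alpha_s^2L^3$, and to all orders for $N_c\to\infty$ at fixed $N_f$. It also has the exact behavior (\ref{largen}). Beyond this it is an approximation: the bounds (\ref{bounds}) concern the odd moments in Eq.~(\ref{closed}), and we do not claim pointwise bounds in $x$.

Near $\xi=1$, Eq.~(\ref{Hd}) gives $\xi F_d\simeq AL/[4\ln(1-\xi)]$, in place of the linear vanishing found from QED in Ref.~\cite{BSU03}. Keeping the terms with two derivatives of $H_{a,d}$ in Eq.~(\ref{TME}) and using Eq.~(\ref{ratio}), we obtain for $x\to x_{\max}$
\begin{align}
g_1^\gamma&\simeq\frac{(1+\kappa)^2}{(1-\kappa)^3}\Big[1+\frac{4\kappa\lambda}{1+\kappa}\Big]\xi F_a(\xi),\nonumber\\
g_2^\gamma&\simeq-\frac{(1+\kappa)^2}{(1-\kappa)^3}\big[1+(1+\kappa)\lambda\big]\xi F_a(\xi).
\end{align}
Both functions still vanish at $x_{\max}$, but twist 3 now contributes to their leading behavior. This is a statement about the LO functions, and the limit is approached only logarithmically.

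\section{Numerical Analysis}

The numbers in this section are direct evaluations of the closed formulas. We take $N_c=N_f=3$, $\Lambda=0.2$ GeV and $P^2=1$ GeV$^2$, so that $\omega_\NS=1/3$ and $\omega_\SI=2/3$.

\subsection{The lowest moments}

For $n=3$ we have $\rho_3=1/6$, $\bar\gamma_3^\NS=77/9$ and $\bar\gamma_3^\SI=95/9$. These are the known anomalous dimensions.

The case $n=5$ provides an independent check of Eq.~(\ref{key}). In the basis of Eq.~(3.8) of Ref.~\cite{BKM01}, $\phi=(3,2,3)/10$. The $1/N_c$ part of that matrix gives $K\phi=-(15,-10,9)/100$, which is $-\frac35\chi$, and hence $\rho_5=37/40$. The decomposition in Eq.~(3.9) of the same paper assigns to this vector the weights
\[
0.959,\quad0.009,\quad0.031,\quad0.001
\]
on the four singlet levels. All are positive, as they must be. The resulting mean anomalous dimension is $10.99$, in agreement with Eq.~(\ref{gbar}).

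At $Q^2=30$ GeV$^2$, the ratio of $M_3^n$ to the box logarithm is $1.01$, $1.07$ and $1.32$ for $n=3$, $5$ and $13$. For the lowest moment,
\begin{equation}
M_3^3\Big/\frac\alpha\pi=-0.191\ (-0.129)\qquad\text{for }Q^2=30\ (10)\ {\rm GeV}^2 .\label{M33}
\end{equation}
These replace the values $-0.130$ $(-0.0942)$ used in Ref.~\cite{BSU03}.

\subsection{The first moment sum rule of $g_1^\gamma$}

The full power correction of order $\kappa$ to $\Gamma_1^\gamma=\int_0^{x_{\max}}dx\,g_1^\gamma$ is \cite{SV,JU}
\begin{equation}
\Delta\Gamma_1^\gamma=-\kappa\Big[\frac29M_2^3+\frac89M_3^3+\frac89M_4\Big].\label{Gamma}
\end{equation}
The first two terms are the TME of Ref.~\cite{BSU03}. The third, with $M_4=f_2/2$ in the usual notation, is the matrix element of the twist-4 operator $\bar\psi(g\widetilde G^{\mu\nu}+e\hat Q\widetilde F^{\mu\nu})\gamma_\nu T\psi$. For a virtual photon it is of the same order as the other two.

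We fix its one-loop logarithm from the box diagram (cf.\ Ref.~\cite{Budnev}). Put $\nu=p\cdot q$, $W^2=(p+q)^2$ and $Y=Q^2+P^2-2P^2Q^2/\nu$. The transverse helicity amplitudes for $\gamma^*\gamma^*\to q\bar q$ give
\begin{equation}
g_1^\gamma+4\kappa x^2g_2^\gamma=\frac A{8\nu^2}\int_{-1}^1dc\,(1-c^2)\,\frac{(Q^2-P^2)^2-W^4+(Y^2-W^4)c^2}{(1-R^2c^2)^2},
\end{equation}
where $c$ is the cosine of the center-of-mass angle. At leading power this reproduces Eq.~(2.12) of Ref.~\cite{BSU02}.

The $c^0$ and $c^2$ terms of the numerator give the logarithm $\ln[(1+R)/(1-R)]$ with coefficients $(1+R^2)/(2R^3)$ and $(3-R^2)/(2R^5)$, respectively. At leading power the logarithmic part of $g_2^\gamma$ is $-AL(2x-1)$. The coefficient of $L$ in $g_1^\gamma$ is therefore
\begin{equation}
A\big[2x-1+\kappa(20x^3-14x^2+2x)+O(\kappa^2)\big].
\end{equation}
Integration up to $x_{\max}$ gives $\Delta\Gamma_1^\gamma=(\frac43-1)\kappa AL$. The one-loop logarithms of the other two moments are $M_2^3=AL/6$ and $M_3^3=-AL/12$. Hence Eq.~(\ref{Gamma}) requires $M_4=-AL/3$ at this order.

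The QCD corrections follow as in section 2. The photon part of the operator is $\widetilde F$ times a conserved current, and it is not renormalized. The gluon part has the anomalous dimensions \cite{SV,KUYK}
\[
\gamma_4^\NS=\tfrac83C_F,\qquad\gamma_4^\SI=\tfrac83C_F+\tfrac23N_f .
\]
Their abelian part, $\frac83C_F$, is the mixing into the photon operator and takes the place of $2C_FK$ in Eq.~(\ref{PsiG}). Thus in LO
\begin{equation}
M_4=-\frac A3\Big[L-\frac{8C_F}{3\beta_0}\,\tau\sum_i\omega_i\,f(\gamma_4^i/\beta_0)\Big].\label{M4}
\end{equation}
Together with Eq.~(\ref{closed}) at $n=3$ and the known $M_2^3$, this completes the leading logarithms of $\Delta\Gamma_1^\gamma$.

For $Q^2=30$ $(10)$ GeV$^2$ we find $M_4/(\alpha/\pi)=-0.672$ $(-0.466)$. We take $M_2^3/(\alpha/\pi)=0.163$ $(0.0601)$ from Ref.~\cite{BSU03}, and obtain
\begin{equation}
\Delta\Gamma_1^\gamma/M_2^{n=1}=-3.7\%\ (-7.7\%),\qquad M_2^{n=1}=-A .
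\end{equation}
The estimate of Ref.~\cite{BSU03}, which kept only the TME, was $-0.40\%$ $(-1.1\%)$. The nonlogarithmic terms of $M_3^3$ and $M_4$ belong to the NLO and are not included. They may be sizable at these values of $L$.

\section{Conclusion}

We have calculated the twist-3 Nachtmann moments of the polarized virtual photon in LO QCD for all odd $n\ge3$, including the flavor singlet part and at finite $N_c$. The box logarithm is not renormalized, and the gluon operators add a term of the same sign. That term is an expectation value in the state of Ali, Braun and Hiller. For $N_c=N_f=3$ it is given by an explicit formula to better than $1.4\%$ at every $n$.

This supplies the input that was missing from the target mass formulas of Ref.~\cite{BSU03}, and it replaces the QCD results of Ref.~\cite{BSU02}. It changes two earlier conclusions. Twist 3 is of the same order as twist 2 at large $n$. The $P^2/Q^2$ correction to the first moment of $g_1^\gamma$ is, in LO, seven to nine times the earlier target mass estimate at the scales considered. The NLO twist-3 corrections and the $x$ dependence of the twist-4 term remain to be calculated.

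\appendix
\section{Derivation of Eq.~(\ref{gbar})}

Since $\Pi$ projects on $\phi$, we have $\frac23\langle\Pi\rangle=\frac23\,\CC[\phi]^2/\langle\chi,\chi\rangle=\delta_n$. It remains to show that $\langle h_1\rangle=\eps_n-\eta_n$.

\subsection{Action of $h_1$ on the coefficient function}

Let $I_1$, $I_2$ and $I_3$ be the integrals over $0<y<1$ of $\Phi(0,y,1)$, $\Phi(0,1,y)$ and $\Phi(y,1,0)$. We split the integrals in $\CC[h_1\Phi]$ according to the position of the second argument of $\Phi$.

(i) \emph{Between the other two arguments.} Only $h_{13}$ contributes, and we include its local terms here. For $\Phi=z_{21}^kz_{32}^{N-k}$ it multiplies $\Phi(0,v,1)$ by
\[
S_k+S_{N-k}-\ln(v\bar v)+\frac v{k+1}+\frac{\bar v}{N-k+1}-\frac{v\bar v}{(k+1)(N-k+1)}-\frac32 .
\]
The beta integrals over $v$ give $\big(\eps_n-\frac n{n+1}\big)\CC[\Phi]-\frac n{n^2-1}I_1$.

(ii) \emph{Beyond the third argument.} By a translation and a rescaling by $s$, each term becomes an integral of $\Phi(0,1,y)$. The weights from $\widehat{\mathcal H}_{13}$, $-\mathcal H^+_{13}$ and $-E$ are, respectively,
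\[
-\int_0^1ds\,\frac{s^{n-1}\bar sy}{1-sy},\qquad-\frac1{n(n^2-1)},\qquad-e(y)\equiv-\int_0^1ds\,\frac{s^{n-1}\bar y}{1-sy}.
\]
Their sum is $-n/(n^2-1)$.

(iii) \emph{Beyond the first argument.} After a reflection, each term becomes an integral of $\Phi(y,1,0)$. The weights from $\widehat{\mathcal H}_{13}$, $-\mathcal H^+_{13}$ and $2\mathcal H^-_{12}$ are, respectively,
\[
-\int_0^1ds\,\frac{s^ny}{1-sy},\qquad-\frac1{n^2-1},\qquad\int_0^1ds\,\frac{s^n\bar sy^2}{(1-sy)^2}.
\]
After one integration by parts, their sum is $n\,e(y)-n^2/(n^2-1)$.

By (ii), $\CC[E\Phi]=\int_0^1dy\,e(y)\,\Phi(0,1,y)$. If $P_{13}$ interchanges $z_1$ and $z_3$, we therefore have
\begin{equation}
\CC[h_1\Phi]=\Big(\eps_n-\frac n{n+1}\Big)\CC[\Phi]-\frac{n(I_1+I_2+nI_3)}{n^2-1}+n\,\CC[EP_{13}\Phi].\label{A1}
\end{equation}
For $\Phi=\chi$, the sum in Eq.~(\ref{chi}) gives $I_1$, and the integral representation gives $I_2$ and $I_3$:
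\begin{gather}
I_1=\frac3n-(n-1)\langle\chi,\chi\rangle,\nonumber\\
I_2=\frac6{(n-2)n(n+1)},\qquad I_3=\frac{3(n-1)}{(n-2)n(n+1)}.\label{A2}
\end{gather}

\subsection{The exchange term}

We expand $\phi$ in the levels of the pair $(23)$, whose eigenvectors are
\[
Y_m=\frac{z_{23}^m}{B(m+3,m+2)}\int_0^1dt\;t^{m+2}\,\bar t^{\,m+1}(z_1-tz_2-\bar tz_3)^{N-m}.
\]
Their overlaps with $\phi$ are $\langle\phi,Y_m\rangle=Y_m(0,1,0)=\pm(m+3)_{N-m}/(2m+5)_{N-m}$.

The squared norm of $(z-z')^m$ for spins $j,j'$ is
\[
\mathcal N_m(j,j')=\frac{m!\,(2j+2j'+m-1)_m}{(2j)_m(2j')_m}.
\]
The vector $Y_m$ is obtained by coupling the pair $(23)$ to spin $m+\frac52$ and then coupling the result to the first quark. Hence $\langle Y_m,Y_m\rangle\propto\mathcal N_m(\frac32,1)\,\mathcal N_{N-m}(1,m+\frac52)$. With $l=m+2=2,\dots,n-1$, the weights $q_l=\langle\phi,Y_m\rangle^2/\langle Y_m,Y_m\rangle$, which sum to one, are
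\begin{equation}
q_l=\frac{12\,l(l^2-1)(n^2-l^2)}{n^2(n^2-1)(n^2-4)}.
\end{equation}
As a check, $\sum_lq_l/l^2$ reproduces Eq.~(\ref{chinorm}).

From $\chi=n\mathcal H^-_{12}\phi$ and $P_{13}\phi=\phi$ we get $P_{13}\chi=n\mathcal H^-_{32}\phi$. Both $E$ and $\mathcal H^-_{32}$ are diagonal in $l$. For odd $n$ it follows that
\begin{equation}
\CC[EP_{13}\chi]=n\langle\phi,E^2\mathcal H^-_{32}\phi\rangle=n\sum_l\frac{(-1)^lq_l}{l^3(l^2-1)}=\frac{12n\,[S_{-2}(n)+1]}{(n^2-1)(n^2-4)}.\label{A3}
\end{equation}
We insert Eqs.~(\ref{A2}) and (\ref{A3}) into Eq.~(\ref{A1}) and divide by Eq.~(\ref{chinorm}). The result is
\[
(n^2-2\eps_n)\big(\eps_n-\langle h_1\rangle\big)=n^2-4+\frac{(n+2)(n^2-n+2)}{n+1}-4n^2\big[S_{-2}(n)+1\big].
\]
The right-hand side equals $-4n^2[S_{-2}(n)+\frac12]-4n/(n+1)$, which proves Eq.~(\ref{gbar}).

\end{document}
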